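\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OI}{\{0,1\}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\Gap}{\mathit{Gap}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\ApMa}{\widetilde{\mathit{Maj}}}
\newcommand{\E}{\mathop{\mathbf E}}

\title{Unambiguous quantum query complexity\\ of approximate counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor of $2^{O((\log\log n)^2)}$, the
\emph{unambiguous} (or \emph{pseudo-deterministic}) \emph{quantum query
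complexity of approximate counting}. For an $n$-bit input it is
$\sqrt{n/\eps}$, whether the allowed error is $\eps n$ or an $\eps$-fraction
of the Hamming weight. In particular, some total function that is consistent
with \emph{approximate majority} can be computed with $n^{1/2+o(1)}$ quantum
queries.
\end{abstract}

\section{Introduction}

In the model of \emph{quantum queries} an algorithm may read the bits of its
input $x\in\OI^n$ in superposition. One of the basic tasks in this model is
\emph{approximate counting}, that is, estimating the Hamming weight $|x|$. The
standard algorithm returns a random estimate, so two runs on the same input may
give different correct answers.

An algorithm is \emph{unambiguous}, or \emph{pseudo-deterministic}, if on every
input it returns one particular correct answer with probability at least $2/3$.
Equivalently, it computes a total function that is consistent with the task.
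Grover's search is easily made unambiguous: one looks for the \emph{first}
non-zero bit, which still takes $O(\sqrt n)$ queries. For estimating $|x|$
within $\eps n$, where $1/n\le\eps\le1/4$, the situation is as follows.
\begin{itemize}
\item Without the requirement of unambiguity, the quantum complexity is
$\Theta(1/\eps)$ \cite{BHMT02,NW99}.
\item With this requirement, the classical complexity is $\Theta(n)$, already
for constant $\eps$ \cite{GGR13}.
\item For unambiguous quantum algorithms, the best earlier bounds known to us
are $\Omega(\sqrt n+1/\eps)$ and the trivial $n$. They leave open whether
quantum queries help at all.
\end{itemize}
We settle the last case, up to a sub-polynomial factor.

\subsection{Technical challenges}

Consider \emph{approximate majority}, where the answer must be $0$ if
$|x|\le n/3$ and $1$ if $|x|\ge 2n/3$. Two natural ways of solving it
unambiguously give no savings.

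The \emph{first} is to compare $|x|$ with a fixed threshold. The algorithm then
has to be correct next to that threshold, which takes $\Omega(n)$ queries. The
same holds for every symmetric function consistent with the task
\cite{BBCMW01}.

The \emph{second} is to write a formula for the task and evaluate it, using the
fact that a formula with $m$ leaves costs $O(\sqrt m)$ queries. However, the
size of a monotone formula is at least the size of its smallest minterm times
that of its smallest maxterm \cite{MS56}, and here this product exceeds
$n^2/9$.

A lower bound faces a different obstacle: it has to handle every consistent
function, and we know nothing about the values of such a function in the region
where both answers are allowed. Looking at a heaviest input with value $0$
reveals an \emph{or} of $\Omega(n)$ bits. This gives $\Omega(\sqrt n)$, but
the bound does not grow when $\eps$ shrinks.

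\subsection{Crossing the region of uncertainty}

Gavinsky \cite{Gav24} overcame a similar obstacle for classical parity queries.
His argument maintains an affine subspace on which the unknown function $f$
equals $0$ at least half of the time. In each round it sets a few random
coordinates to $1$ and then uses the algorithm's own answer to restore that
property. Restoring it costs some co-dimension, bounded by the number of
queries. If the algorithm is too efficient, the process survives until it
enters the region where $f$ must equal $1$.

We run the same process with a vector of amplitudes in place of a subspace.
Each round adds a single $1$, in superposition, and projects onto $f^{-1}(0)$.
The role of co-dimension is played by the shortfall in the growth rate of the
vector's squared norm. Each round increases this shortfall by at most
$\lambda(f)^2$, where $\lambda(f)$ is the spectral norm of the boundary of $f$.
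This gives our lower bound.

The argument also suggests what an optimal algorithm should look like. The
boundary of majority has norm $\Theta(n)$, while that of a formula with $m$
leaves has norm $O(\sqrt m)$. So we look for an approximate threshold that is
\emph{locally} a formula of nearly linear size. We find one on the integer
grid, and apply it to the rounded weights of blocks of $x$. Ordinary, ambiguous
estimates of those weights are enough to identify the relevant local formula.
Its value does not depend on which estimates were obtained.

\subsection*{This work}

Up to a factor of $2^{O((\log\log n)^2)}$, we obtain the following bounds on
unambiguous quantum query complexity.
\begin{itemize}
\item Telling $|x|\le k-\Delta$ from $|x|\ge k$ has complexity
$\sqrt{nk/\Delta}$ for all $1\le\Delta\le k\le 3n/4$
(Theorem~\ref{t_gap}). In particular, approximate majority has complexity
$\sqrt n$.
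\item Counting with additive error $\eps n$, or with relative error $\eps$, has
complexity $\sqrt{n/\eps}$ (Theorem~\ref{t_count}).
\item A Boolean promise problem of randomised query complexity $q$ has
complexity at most $q\sqrt n$. An analogous statement holds for communication
(Corollary~\ref{c_promise}).
\end{itemize}
Both of the earlier bounds are improved polynomially. For example, at
$\eps=n^{-1/2}$ they were $n^{1/2}$ and $n$, and the answer is $n^{3/4+o(1)}$.
Our upper bounds count queries only: the functions are obtained by the
probabilistic method, and we make no claim about running time.

\subsection*{Prior work}

Unambiguous algorithms are due to Gat and Goldwasser \cite{GG11}; Goldreich,
Goldwasser and Ron \cite{GGR13} began the study of their query complexity.
Goldwasser, Impagliazzo, Pitassi and Santhanam \cite{GIPS21} showed that
finding a $1$ in a dense string unambiguously takes $\Omega(\sqrt n)$ quantum
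queries. Aaronson, Gur and Li \cite{AGL26} studied unambiguous quantum
algorithms systematically and gave a search problem of randomised complexity
$O(1)$ that requires $\Omega(n)$ unambiguous quantum queries. By
Corollary~\ref{c_promise}, no problem with a one-bit answer has this property.

Gavinsky's argument \cite{Gav24} was extended to classical communication by
G\"o\"os, Harms, Riazanov, Sofronova, Sokolov and Yuan \cite{GHRSSY25}, whose
separation was strengthened by Watson \cite{Wat26}. Our version of the argument
uses the classical commutation relation between the up and down operators of
the Boolean lattice (see \cite{Pro82}). The random depth-three formula in
Lemma~\ref{l_grid} is modelled on Ajtai's circuits for approximate majority
\cite{Ajt83}. What we add to it is the bound on its restrictions to unit cubes.

\section{Preliminaries and definitions}

Logarithms are binary and $[r]=\{1,\dots,r\}$. For $t\in\ZZ^r$ let
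$\sigma(t)=\sum_i t_i$. Inequalities between vectors are coordinate-wise, and
$\mathbf 1$ is the all-ones vector. A \emph{formula} is a tree of \emph{and}
and \emph{or} gates with variables at its leaves; the two constants count as
formulas with no leaves. We write $O^*(\cdot)$ to hide a factor of
$2^{O((\log\log n)^2)}$, where $n\ge4$ is the input length.

\subsection{Quantum queries and unambiguity}

\begin{definition}[$Q$ and $\bQ$]
For a function $f$ on $\OI^n$, let $Q(f)$ be the least number of queries made
by a quantum algorithm that outputs $f(x)$ with probability at least $2/3$ for
every $x$. For a relation $g$, let $\bQ(g)$ be the minimum of $Q(f)$ over the
functions $f$ \emph{consistent} with $g$, that is, satisfying $(x,f(x))\in g$
for all $x\in\OI^n$.
\end{definition}

We use three known results. For $f:\OI^n\to\OI$, let $A_f$ be the adjacency
matrix of the graph on $\OI^n$ whose edges are the pairs $\{x,y\}$ at Hamming
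distance $1$ with $f(x)\ne f(y)$. Let $\lambda(f)$ be its spectral norm.

\begin{fact}[\cite{BSS03}; see also \cite{ABKRT21}]\label{f_lambda}
$Q(f)\in\Omega(\lambda(f))$.
\end{fact}

\begin{fact}[\cite{BHMT02}]\label{f_count}
For every integer $M\ge1$, one can use $O(M)$ quantum queries to obtain a
number $w$ that satisfies
$\bigl|w-|x|\bigr|\le 2\pi\sqrt{|x|(n-|x|)}/M+\pi^2n/M^2$ with probability at
least $8/\pi^2$. Hence, for $0<d\le\min\{k,n\}$, with $O(\sqrt{nk}/d)$ queries
and the same probability one can achieve
\[
\bigl|w-|x|\bigr|\le d\cdot\max\bigl\{1,\sqrt{|x|/k}\bigr\}.
\]
\end{fact}

The second statement is the first one with $M=\lceil20\sqrt{nk}/d\rceil$.

\begin{fact}[\cite{Rei11}]\label{f_formula}
A formula with $m$ leaves can be evaluated with bounded error using
$O(\sqrt m)$ quantum queries to its variables. Hence, if each variable has a
bounded-error algorithm making $c$ queries to $x$, then
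$O(c\sqrt m\log(m+1))$ queries to $x$ suffice.
\end{fact}

Here the second statement follows by the usual error reduction and
uncomputation.

\subsection{Tasks to consider}

\begin{definition}[Counting problems]
The input is $x\in\OI^n$.
\begin{itemize}
\item $\Gap_{n,k,\Delta}$, for integers $1\le\Delta\le k\le n$: answer $0$ if
$|x|\le k-\Delta$, answer $1$ if $|x|\ge k$, and give either answer otherwise.
\item $\Add_{n,\eps}$: output $w\in\{0,\dots,n\}$ with
$\bigl|w-|x|\bigr|\le\eps n$.
\item $\Rel_{n,\eps}$: output $w\in\{0,\dots,n\}$ with
$\bigl|w-|x|\bigr|\le\eps|x|$.
\end{itemize}
Approximate majority, $\ApMa_n$, is the gap problem with
$k=\lceil2n/3\rceil$ and $k-\Delta=\lfloor n/3\rfloor$.
\end{definition}

Our algorithm is recursive, and the object it constructs is the following.

\begin{definition}[Roundings]
Let $1\le\delta\le n$, with $\delta$ real. A \emph{$\delta$-rounding on $n$
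bits} is a function $\rho:\OI^n\to\ZZ_{\ge0}$ such that
\[
\bigl|\rho(x)-|x|/\delta\bigr|\le 2/3\qquad\text{for all }x.
\]
It has \emph{overhead} $\gamma\ge1$ if for every real $\tau\ge1$ some quantum
algorithm makes at most $\gamma\sqrt{n\tau}$ queries and outputs $\rho(x)$ with
probability at least $2/3$ whenever $|x|\le\tau\delta$.
\end{definition}

The algorithm may depend on $\tau$, but the function $\rho$ may not.

\section{Some properties of boundaries in the cube and in the grid}

We begin with the walk across the region of uncertainty.

\begin{lemma}[Crossing a narrow gap]\label{l_walk}
Let $1\le\Delta\le k\le n$. If $f:\OI^n\to\OI$ equals $0$ on all inputs of
weight $k-\Delta$ and $1$ on all inputs of weight $k$, then
\[
\lambda(f)^2\ge\frac{k(n-k+1)}{\Delta}.
\]
\end{lemma}

Nothing is assumed about the other inputs. In particular, $f$ need not be
monotone.

\begin{proof}
Write $\lambda=\lambda(f)$ and $a=k-\Delta$. We work in $\RR^{\OI^n}$ with the
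Euclidean norm, and call the set of strings of weight $m$ \emph{level $m$}. Let
$\Pi$ be the projection onto the coordinates in $f^{-1}(0)$. Let $U$ map the
basis vector of $x$ to the sum of the basis vectors of the strings obtained
from $x$ by changing one $0$ to $1$.

On level $m$, the matrices $U^TU$ and $UU^T$ have diagonal entries $n-m$ and
$m$, respectively. Their off-diagonal entries coincide: they are $1$ for
strings at distance $2$ and $0$ otherwise. So, for $v$ supported on level $m$,
\begin{equation}\label{e_comm}
\|Uv\|^2=\|U^Tv\|^2+(n-2m)\|v\|^2 .
\end{equation}
If, in addition, $\Pi v=v$, then $(I-\Pi)Uv$ is the restriction of $A_fv$ to
level $m+1$. Its norm is at most $\lambda\|v\|$, and therefore
\begin{equation}\label{e_loss}
\|\Pi Uv\|^2\ge\|Uv\|^2-\lambda^2\|v\|^2 .
\end{equation}

Let $v_a$ be the indicator vector of level $a$, and let
\[
v_{m+1}=\Pi Uv_m\qquad(m\ge a).
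\]
Each $v_m$ is supported on level $m$ and satisfies $\Pi v_m=v_m$. In
particular, $v_k=0$. Let $b$ be the first index with $v_b=0$, so that
$a<b\le k$, and let $\beta_m=\|v_{m+1}\|^2/\|v_m\|^2$ for $a\le m<b$.

We have $\|Uv_a\|^2=(a+1)^2\binom n{a+1}=(a+1)(n-a)\|v_a\|^2$, so
\eqref{e_loss} gives
\[
\beta_a\ge(a+1)(n-a)-\lambda^2 .
\]
For $a<m<b$, the Cauchy--Schwarz inequality gives
\[
\|U^Tv_m\|\cdot\|v_{m-1}\|\ge\langle v_m,Uv_{m-1}\rangle
=\langle v_m,\Pi Uv_{m-1}\rangle=\|v_m\|^2 ,
\]
that is, $\|U^Tv_m\|^2\ge\beta_{m-1}\|v_m\|^2$. By \eqref{e_comm} and
\eqref{e_loss},
\[
\beta_m\ge\beta_{m-1}+(n-2m)-\lambda^2 .
\]
As $n-2m=(m+1)(n-m)-m(n-m+1)$, induction yields
\[
\beta_m\ge(m+1)(n-m)-(m+1-a)\lambda^2\qquad(a\le m<b).
\]
Finally, $\beta_{b-1}=0$, so
\[
\lambda^2\ge\frac b{b-a}\cdot(n-b+1)\ge\frac k{k-a}\cdot(n-k+1),
\]
because both factors are non-increasing in $b$.
\end{proof}

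Next we turn to the grid, where the sum of $r$ coordinates can be approximated
by a function that is simple on every unit cube.

\begin{lemma}[Locally simple sums]\label{l_grid}
Let $P\subset\ZZ_{\ge0}^r$ be finite and non-empty, let $h\ge\log|P|+2$ be an
integer, and let $W\ge4r\log(4h)$. There is a function $R:P\to\RR$ with the
following properties.
\begin{enumerate}
\item $|R(t)-\sigma(t)|\le W$ for every $t\in P$.
\item For every $a\in P$ there are a number $c$ and formulas $F,F'$, with at
most $2h$ leaves each, such that
\[
R(a+z)=c+W\cdot\bigl(F(z)+F'(z)\bigr)
\]
for all $z\in\OI^r$ with $a+z\in P$.
\end{enumerate}
\end{lemma}

The lemma is non-trivial because a single $R$ has to serve all the overlapping
unit cubes. Rounding $\sigma(t)$ in the usual way would produce, on some of
them, the majority of $r$ bits, whose formula size is $\Omega(r^2)$. Here, when
$P$ is a grid with side polynomial in $r$, the local formulas have size
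$O(r\log r)$.

\begin{proof}
We first show that for every real $\theta$ there is $G:\ZZ^r\to\OI$ such that
\begin{itemize}
\item[(i)] for $t\in P$, we have $G(t)=0$ if $\sigma(t)\le\theta$ and $G(t)=1$
if $\sigma(t)\ge\theta+W$;
\item[(ii)] for $a\in P$, the function $z\mapsto G(a+z)$ on $\OI^r$ has a
formula with at most $2h$ leaves.
\end{itemize}

Let $q=1+\frac1{4r}$, and note that $q^{4r}\ge2$. For $u,t\in\ZZ^r$ define
\[
\nu(u)=\tfrac12(1-1/q)^r\,q^{\sigma(u)-\theta},
\qquad
\Lambda(t)=\sum_{u\le t}\nu(u)=\tfrac12\,q^{\sigma(t)-\theta}.
\]
For $\ell\in[h]$ and $u\in\ZZ^r$, let $X_{\ell,u}$ be independent Poisson
variables with means $\nu(u)$, and set
\[
G(t)=\bigwedge_{\ell\in[h]}\ \bigvee_{u:\,X_{\ell,u}>0}\
\bigwedge_{i\in[r]}\,[t_i\ge u_i].
\]
We call the $h$ disjunctions \emph{clauses}. At a given $t$ they are
independent, and each is false with probability $e^{-\Lambda(t)}$.

If $\sigma(t)\le\theta$, then $\Lambda(t)\le1/2$ and
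$\Pr[G(t)=1]\le\Lambda(t)^h\le2^{-h}$. If $\sigma(t)\ge\theta+W$, then
$\Lambda(t)\ge2h$ and $\Pr[G(t)=0]\le he^{-2h}\le2^{-h}$. So (i) fails at a
given $t$ with probability at most $2^{-h}$.

Now fix $a\in P$. Only the points $u\le a+\mathbf1$ affect $G$ on $a+\OI^r$.
For such $u$, let $\kappa(u)$ be the number of indices $i$ with $u_i=a_i+1$.
The condition $u\le a+z$ is the conjunction of the corresponding $\kappa(u)$
variables $z_i$. Let $\mathcal E_\ell$ be the event that $X_{\ell,u}=0$ for all
$u\le a$. If $\mathcal E_\ell$ fails, then clause $\ell$ is true on the whole
unit cube and can be dropped. Otherwise the clause is a formula with at most
\[
Y_\ell=\sum_{u\le a+\mathbf1}\kappa(u)X_{\ell,u}
\]
leaves. Let $S_\ell=Y_\ell$ if $\mathcal E_\ell$ holds and $S_\ell=0$ if it
does not. Then $z\mapsto G(a+z)$ has a formula with at most $\sum_\ell S_\ell$
leaves.

Summing over each coordinate separately gives
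\[
\sum_{u\le a+\mathbf1}\nu(u)\,2^{\kappa(u)}
=\Lambda(a)\bigl(1+2(q-1)\bigr)^r\le\sqrt e\,\Lambda(a)\le2\Lambda(a).
\]
Since $\sum_{u\le a+\mathbf1}\nu(u)\ge\Lambda(a)$, it follows that
\[
\E\bigl[2^{Y_\ell}\bigr]
=\exp\Bigl(\sum_{u\le a+\mathbf1}\nu(u)\bigl(2^{\kappa(u)}-1\bigr)\Bigr)
\le e^{\Lambda(a)} .
\]
The variable $Y_\ell$ is independent of $\mathcal E_\ell$, as $\kappa(u)=0$ for
$u\le a$. Hence, whatever the value of $\Lambda(a)$,
\[
\E\bigl[2^{S_\ell}\bigr]\le1+e^{-\Lambda(a)}\cdot e^{\Lambda(a)}=2 .
\]
The $S_\ell$ are independent, so Markov's inequality gives
$\Pr[\sum_\ell S_\ell>2h]\le2^h/2^{2h}=2^{-h}$. By the union bound, (i) or (ii)
fails with probability at most $2|P|\,2^{-h}\le1/2$, and so $G$ exists.

For each integer $m\ge0$ fix such a function $G_m$ for $\theta=mW$, and let
\[
R(t)=W\sum_{m\ge0}G_m(t)\qquad(t\in P).
\]
Take $a\in P$ and let $m_0=\lfloor\sigma(a)/W\rfloor$. By (i), $G_m(a)=1$ for
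$m<m_0$ and $G_m(a)=0$ for $m>m_0$, which proves the first property. If
$a+z\in P$, then $m_0W\le\sigma(a+z)<(m_0+2)W$, since $r\le W$. Therefore
\[
R(a+z)=m_0W+W\cdot\bigl(G_{m_0}(a+z)+G_{m_0+1}(a+z)\bigr),
\]
and the second property follows from (ii).
\end{proof}

\section{Unambiguous quantum query complexity of approximate counting}

\begin{theorem}[Complexity of the gap problem]\label{t_gap}
For all $1\le\Delta\le k\le n$,
\[
\bQ(\Gap_{n,k,\Delta})\in\Omega\Bigl(\sqrt{k(n-k+1)/\Delta}\Bigr)
\qquad\text{and}\qquad
\bQ(\Gap_{n,k,\Delta})\in O^*\Bigl(\sqrt{kn/\Delta}\Bigr).
\]
\end{theorem}

The lower bound is already at hand. For the upper bound we split $x$ into $r$
blocks, round the weight of each block recursively, and add up the results
using Lemma~\ref{l_grid}. Evaluating a local formula takes about $\sqrt r$
recursive calls on inputs that are $r$ times shorter, which preserves a
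square-root dependence on $n$.

There is one complication. Heavy blocks are more expensive than light ones, and
a local formula might spend most of its leaves on them. We therefore add up
each scale of weights separately. Few blocks can be heavy, so at a heavy scale
the set $P$ is small, and so are the formulas.

\begin{lemma}[One level of the recursion]\label{l_step}
Let $N$ and $L\ge10$ be integers with $N<2^L$, and let
$1000L^3<\delta\le n\le N$. Set
\[
r=\lfloor\delta^{1/3}\rfloor,\qquad K=100L^2r,\qquad
\delta'=\delta/K,\qquad n'=\lceil n/r\rceil .
\]
Then $1\le\delta'\le\min\{n',\delta^{2/3}\}$. If there is a $\delta'$-rounding
on $n'$ bits with overhead $\gamma$, then there is a $\delta$-rounding on $n$
bits with overhead $CL^5\gamma$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $\delta^{1/3}\le K\le100L^2\delta^{1/3}\le\delta$ and
$\delta/K\le n/r$, which gives the bounds on $\delta'$. Note also that
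$n'\le\min\{n,2n/r\}$ and $r\le0.01K$.

\medskip\noindent\emph{The function.}
Let $\rho'$ be the given rounding. Pad $x$ with zeros, split it into blocks
$x^1,\dots,x^r$ of $n'$ bits each, and let
\[
t=\bigl(\rho'(x^1),\dots,\rho'(x^r)\bigr)\in\{0,\dots,N\}^r .
\]
As $\bigl|\sigma(t)-|x|/\delta'\bigr|\le r$,
\begin{equation}\label{e_sum}
\bigl|\sigma(t)/K-|x|/\delta\bigr|\le0.01 .
\end{equation}

For $0\le s<L$ and an integer $c\ge0$, let
\[
\phi_s(c)=\min\{c,2^{s+1}-1\}-\min\{c,2^s-1\},
\]
and let $\phi_s$ act on vectors coordinate-wise. Then $\sum_s\phi_s(c)=c$ for
$c\le N$, and $\phi_s(c)=0$ for $c<2^s$. Moreover,
\begin{equation}\label{e_phi}
\phi_s(c+1)-\phi_s(c)=
\begin{cases}
1&\text{if }2^s\le c+1<2^{s+1},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For each integer $j\ge1$ let
\[
P_{j,s}=\bigl\{\phi_s(u):\ u\in\{0,\dots,N\}^r,\ \sigma(u)\le jK\bigr\}.
\]
A vector in $P_{j,s}$ has at most $m_{j,s}=\min\{r,\lfloor jK/2^s\rfloor\}$
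non-zero coordinates, so
\[
|P_{j,s}|\le\bigl(r(N+1)\bigr)^{m_{j,s}}\le2^{2Lm_{j,s}} .
\]
Let $h_{j,s}=2Lm_{j,s}+2$ and $W=8Lr$. Since $4h_{j,s}\le8L(r+1)\le2^{2L}$,
Lemma~\ref{l_grid} applies to $P_{j,s}$, $h_{j,s}$ and $W$. Fix a function
$R_{j,s}$ that it provides.

Define $B_j(t)=1$ if $\sigma(t)>jK$. If $\sigma(t)\le jK$, let $B_j(t)\in\OI$
indicate whether
\[
\sum_{s=0}^{L-1}R_{j,s}\bigl(\phi_s(t)\bigr)\ge\bigl(j-\tfrac12\bigr)K .
\]
The left-hand side is within $LW=0.08K$ of $\sigma(t)$. So, in all cases,
\begin{equation}\label{e_B}
B_j(t)=1\ \text{ if }\ \sigma(t)/K\ge j-0.4,
\qquad
B_j(t)=0\ \text{ if }\ \sigma(t)/K\le j-0.6 .
\end{equation}
Finally, let
\[
\rho(x)=\sum_{j\ge1}B_j(t).
\]
By \eqref{e_B}, $\rho(x)$ is within $0.6$ of $\sigma(t)/K$. By \eqref{e_sum},
it is within $0.61$ of $|x|/\delta$. Thus $\rho$ is a $\delta$-rounding.

It remains to compute $\rho(x)$ under the promise $|x|\le\tau\delta$.

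\medskip\noindent\emph{First phase: finding a unit cube that contains $t$.}
Apply Fact~\ref{f_count} to each block, with $k=\tau\delta$ and $d=\delta'/4$,
and take the median of $O(L)$ runs. After dividing by $\delta'$ and truncating
to $[0,N]$, we get numbers $e_1,\dots,e_r$ such that, with probability at least
$9/10$,
\begin{equation}\label{e_est}
\bigl|e_i-|x^i|/\delta'\bigr|\le1/4\qquad\text{for all }i\in[r].
\end{equation}
The number of queries is
\[
O\Bigl(rL\cdot\frac{\sqrt{n'\tau\delta}}{\delta'}\Bigr)
=O\Bigl(L^3\cdot\frac{r^{3/2}}{\sqrt\delta}\cdot\sqrt{n\tau}\Bigr)
=O\bigl(L^3\sqrt{n\tau}\bigr).
\]
Let $a_i=\lfloor e_i\rfloor$ and $j=\lfloor\sigma(a)/K\rfloor+1$. If $j>3\tau$,
stop with an arbitrary answer.

Assume from now on that \eqref{e_est} holds. Then $|t_i-e_i|\le2/3+1/4<1$, so
$t\in a+\OI^r$. Consequently $j-1\le\sigma(t)/K<j+0.01$. By \eqref{e_sum} we
have $j\le\tau+1.01\le3\tau$, so the algorithm has not stopped. By \eqref{e_B},
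\[
\rho(x)=j-1+B_j(t).
\]
If $\sigma(a)\ge(j-0.4)K$, then $B_j(t)=1$ and we are done. Otherwise
$\sigma(a)\le\sigma(t)\le jK$, and it suffices to find $R_{j,s}(\phi_s(t))$ for
every $s$.

\medskip\noindent\emph{Second phase: evaluating the local formulas.}
If $2^s>jK$, then $\phi_s(t)$ is the zero vector and no queries are needed.
Suppose that $2^s\le jK$, and let
\[
I_s=\{i\in[r]:\ 2^s\le a_i+1<2^{s+1}\}.
\]
By \eqref{e_phi}, $\phi_s(t)=\phi_s(a)+z$, where $z_i=t_i-a_i$ for $i\in I_s$
and $z_i=0$ for $i\notin I_s$. Both $\phi_s(a)$ and $\phi_s(t)$ belong to
$P_{j,s}$. By Lemma~\ref{l_grid}, the value $R_{j,s}(\phi_s(t))$ is determined
by two formulas in $z$. The algorithm knows these formulas, since it knows $a$,
and each has at most
\[
2h_{j,s}\le8Lm_{j,s}\le8LjK/2^s
\]
leaves.

For $i\in I_s$ we have $|x^i|/\delta'<a_i+2\le2^{s+1}$. Hence
$z_i=\rho'(x^i)-a_i$ can be computed with bounded error using
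$\gamma\sqrt{n'2^{s+1}}$ queries. By Fact~\ref{f_formula}, together with
$O(\log L)$ repetitions, each of the two formulas can be evaluated with error
at most $1/(20L)$ using
\[
O\Bigl(L^2\cdot\sqrt{LjK/2^s}\cdot\gamma\sqrt{n'2^{s+1}}\Bigr)
=O\bigl(L^{7/2}\gamma\sqrt{n\tau}\bigr)
\]
queries. Here we used $j\le3\tau$ and $Kn'\le200L^2n$.

There are at most $2L$ formulas. So the two phases together err with
probability at most $1/5$ and make $O(L^5\gamma\sqrt{n\tau})$ queries. The
bound on the queries holds even if \eqref{e_est} fails, because the cost of
each subroutine is fixed by $j$ and $s$, and we stop when $j>3\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_gap}]
The lower bound follows from Lemma~\ref{l_walk} and Fact~\ref{f_lambda}.

For the upper bound, we first show that for every $1\le\delta\le n$ there is a
$\delta$-rounding on $n$ bits with overhead $O^*(1)$. Fix $N=n$ and
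$L=\max\{10,\lceil\log(n+1)\rceil\}$, and apply Lemma~\ref{l_step} recursively.
Each level replaces $\delta$ by at most $\delta^{2/3}$. After $O(\log\log n)$
levels we therefore reach a length $n_0$ and a step $\delta_0$ with
$1\le\delta_0\le\min\{n_0,1000L^3\}$. At that point we round the weight divided
by $\delta_0$ to the nearest integer, with ties rounded up. By
Fact~\ref{f_count} with $k=\tau\delta_0$ and $d=1/3$, the weight itself can be
found with $O(\sqrt{n_0\tau\delta_0})$ queries, so this rounding has overhead
$O(L^{3/2})$. The overhead at the top level is
\[
O(L^{3/2})\cdot(CL^5)^{O(\log\log n)}=2^{O((\log\log n)^2)} .
\]

Now let $\rho$ be such a rounding for $\delta=\max\{1,\Delta/2\}$. Then
$\bigl|\delta\rho(x)-|x|\bigr|\le\Delta/3$ for all $x$; for $\delta=1$ this
holds because $\rho(x)=|x|$. So the total function
\[
f(x)=[\delta\rho(x)\ge k-\Delta/2]
\]
is consistent with $\Gap_{n,k,\Delta}$.

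To compute $f$, apply Fact~\ref{f_count} with $d=k/4$, which takes
$O(\sqrt{n/k})$ queries, and suppose that the resulting estimate $w$ meets its
guarantee. If $w>5k/4$, then $|x|>k$ and $f(x)=1$. Otherwise $|x|<2k$, and we
compute $\rho(x)$ using $\tau=2k/\delta\le4k/\Delta$. This takes
$O^*(\sqrt{nk/\Delta})$ queries. Repeating each of the two steps a constant
number of times brings the error below $1/3$.
\end{proof}

\begin{theorem}[Complexity of approximate counting]\label{t_count}
For $1/n\le\eps\le1/4$, both $\bQ(\Add_{n,\eps})$ and $\bQ(\Rel_{n,\eps})$ are
in
\[
\Omega\bigl(\sqrt{n/\eps}\bigr)\cap O^*\bigl(\sqrt{n/\eps}\bigr).
\]
\end{theorem}

\begin{proof}
A correct answer to $\Rel_{n,\eps}$ is also correct for $\Add_{n,\eps}$. So it
is enough to bound the additive problem from below and the relative one from
above.

Let $w(\cdot)$ be consistent with $\Add_{n,\eps}$. The function
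$[w(x)\ge n/2]$ equals $0$ at weight $\lceil n/2-\eps n\rceil-1$ and $1$ at
weight $k=\lceil n/2+\eps n\rceil$. These weights differ by at most
$2\eps n+2\le4\eps n$, and $k(n-k+1)\ge n^2/8$. By Lemma~\ref{l_walk}, this
function has $\lambda^2\ge n/(32\eps)$, and Fact~\ref{f_lambda} gives the lower
bound.

For the upper bound, let $k_0=0$ and
$k_{i+1}=k_i+\max\{1,\lfloor\eps k_i\rfloor\}$. For each $i\ge1$ with
$k_i\le n$, let $f_i$ be the function that Theorem~\ref{t_gap} provides for
$\Gap_{n,k_i,k_i-k_{i-1}}$. Since $k_i/(k_i-k_{i-1})\le1+2/\eps$, we have
$Q(f_i)\in O^*(\sqrt{n/\eps})$.

If $f_{i+1}(x)=1$, then $|x|>k_i$ and so $f_i(x)=1$. Binary search therefore
finds the largest $i$ with $f_i(x)=1$, using $O(\log n)$ evaluations that are
each repeated $O(\log\log n)$ times. We output $k_i$, which is a function of
$x$. If there is no such $i$, then $|x|=0$ and we output $0$.

It remains to check the error. We have $k_{i-1}<|x|<k_{i+1}$. If $|x|\ne k_i$,
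then $|x|$ lies strictly between two consecutive terms $k_l$ and $k_{l+1}$, one
of which is $k_i$. Their difference is at least $2$, so it equals
$\lfloor\eps k_l\rfloor\le\eps|x|$.
\end{proof}

Approximate majority captures the task of making an arbitrary randomised
decision unambiguous, so its upper bound has a general consequence.

\begin{corollary}\label{c_promise}
$\bQ(\ApMa_n)\in\Omega(\sqrt n)\cap O^*(\sqrt n)$. Moreover, for $q\ge1$:
\begin{enumerate}
\item every partial Boolean function on $\OI^n$ of randomised query complexity
$q$ has a total extension of quantum query complexity $O^*(q\sqrt n)$;
\item every partial Boolean function on $\OI^n\times\OI^n$ of public-coin
communication complexity $q$ has a total extension of quantum communication
complexity $O^*(q\sqrt n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bounds for $\ApMa_n$ are a special case of Theorem~\ref{t_gap}.

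For the two items, reduce the error of the randomised algorithm or protocol to
$1/10$, and fix $m\in\Theta(n)$ independent samples of its randomness. By
Hoeffding's inequality and the union bound, the samples can be chosen so that
at most $m/3$ of them err on any input in the domain. For an arbitrary input,
let $y\in\OI^m$ list the $m$ deterministic answers. Let $f$ be consistent with
$\ApMa_m$ and satisfy $Q(f)\in O^*(\sqrt n)$. Then $f(y)$ is a total extension
of the given function.

A query to $y$ can be simulated with $O(q)$ queries to the input. In the
communication setting it can be simulated with $O(q+\log n)$ qubits, as in
\cite{BCW98}: the players share the index of the query, run the corresponding
deterministic protocol reversibly, and uncompute.
\end{proof}

\section{Conclusions}

At constant accuracy, unambiguous quantum counting costs essentially the same
as Grover's search. As the accuracy improves, its cost remains close to the
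geometric mean of $1/\eps$ and $n$, the costs of ambiguous and of exact
counting.

The function that we obtain for approximate majority is not constant on any
sub-cube of co-dimension at most $n/3$. So \emph{all} of its certificates have
linear size, although its quantum query complexity is $n^{1/2+o(1)}$.

Our bounds do not match exactly. The recursion has $O(\log\log n)$ levels and
loses a poly-logarithmic factor at each of them.

\begin{question}
Is $\bQ(\ApMa_n)\in O(\sqrt n)$? Can a running time of $n^{1/2+o(1)}$ be
achieved?
\end{question}

The proof of Corollary~\ref{c_promise} treats an acceptance probability as an
average of deterministic answers. The acceptance probability of a quantum
algorithm need not have this form.

\begin{question}
Does every partial Boolean function of quantum query complexity $q$ have a
total extension of quantum query complexity $q^{O(1)}\cdot n^{1/2+o(1)}$?
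\end{question}

\end{document}
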